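\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gal}{\operatorname{Gal}}

\title{An Elementary Proof of the Rationality Theorems\\ for Relation Modules of Dihedral Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $R^{ab}$ be the relation module of the dihedral group $D_n$ with respect to a rotation and a reflection, and let $K/k$ be a Galois extension with group $D_n$. Hoshi, Kang and Yamasaki proved that $K(R^{ab})^{D_n}$ is $k$-rational for odd $n$ and is not retract $k$-rational for even $n$. They also proved that $k(R^{ab})^{D_n}\simeq k(D_n)(t)$ for odd $n$ and every field $k$. We give a short proof of these theorems. The module $R^{ab}$ has $2n+2$ generators which are permuted by $D_n$, and the only relation is that their product is $1$. For odd $n$, one substitution makes this relation linear. For even $n$, the relation gives a contradiction modulo $4$. No decomposition of lattices, flabby resolution or group cohomology is needed.
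\end{abstract}

\section{Introduction}

Write a finite group $G$ as $F/R$, where $F$ is a free group of finite rank. Conjugation in $F$ makes the free abelian group $R^{ab}=R/[R,R]$ a $G$-module, known as the relation module of the presentation. We are concerned with the following case.

\begin{defn}\label{d1.1}
For $n\ge 2$, let $D_n=\langle\sigma,\tau:\sigma^n=\tau^2=(\sigma\tau)^2=1\rangle$ be the dihedral group of order $2n$. Let $F$ be free on $s_1,s_2$, and let $R$ be the kernel of the map $F\to D_n$ given by $s_1\mapsto\sigma$, $s_2\mapsto\tau$.
\end{defn}

Our purpose is to reprove the two main theorems of Hoshi, Kang and Yamasaki \cite[Theorems 1.3 and 1.4]{HKY}. The fields and the notions of rationality in the statements are recalled in Section 2.

\begin{theorem}[\cite{HKY}]\label{t1.2}
Let $R$ be as in Definition \ref{d1.1}, and let $K/k$ be a Galois extension with group $D_n$.
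\begin{enumerate}
\item[{\rm (1)}] For odd $n\ge 3$, the field $K(R^{ab})^{D_n}$ is $k$-rational.
\item[{\rm (2)}] For even $n\ge 2$, it is neither stably $k$-rational nor retract $k$-rational.
\end{enumerate}
\end{theorem}

Here $k$ is automatically infinite, because finite extensions of a finite field are cyclic.

\begin{theorem}[\cite{HKY}]\label{t1.3}
Let $R$ be as in Definition \ref{d1.1} with $n\ge 3$ odd, and let $k$ be any field, with trivial action of $D_n$. Then $k(R^{ab})^{D_n}$ is $k$-isomorphic to $k(D_n)(t)$, where $t$ is transcendental over $k(D_n)$. In particular, it is $k$-rational whenever $k(D_n)$ is, for example when $\zeta_n+\zeta_n^{-1}\in k$ for a primitive $n$-th root of unity $\zeta_n$.
\end{theorem}

These fields arose in Snider's work on generic crossed products \cite{Sn}. He showed that $k(R^{ab})^{D_n}$ is stably $k$-rational when $n$ is odd and $k$ contains enough roots of unity. David \cite{Da} extended this result, describing the lattices by flows in Cayley graphs. The assertions on stable rationality in Theorem \ref{t1.2} follow from the work of Endo and Miyata \cite{EM}, and the cases $n=2,3$ are due to Kunyavskii (see \cite[Section 1]{HKY}).

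For odd $n$, the proof in \cite{HKY} splits $R^{ab}$ into two explicit lattices, shows by a determinant calculation that one of them becomes a permutation lattice after adding $\Z$, and then exchanges variables between several fixed fields. For even $n$, it combines flabby resolutions, Saltman's criterion for retract rationality \cite{Sa}, and a computation of Tate cohomology.

Our proof starts from the three defining relators of $D_n$. Their conjugates give $2n+2$ generators of $R^{ab}$, lying in orbits of sizes $2,n,n$ and subject to the single relation
\begin{equation}\label{q1}
x_0x_1\cdot y_0\cdots y_{n-1}\cdot z_0\cdots z_{n-1}=1 .
\end{equation}
If $n$ is odd, rescaling by powers of $z_0+\cdots+z_{n-1}$ replaces \eqref{q1} by a linear equation. If $n$ is even, retract rationality would provide an invariant homomorphism $R^{ab}\to\Z$ which is odd on the $x_j$ and even on the $y_i,z_i$. Applying it to \eqref{q1} gives $2\equiv 0\pmod 4$. The tools are Schreier's rank formula, Galois theory and unique factorization.

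Equation \eqref{q1} defines a multinorm one torus. Hasegawa, Kanai and Oki \cite[Theorems 1.1 and 1.7]{HKO} have shown that such tori are stably rational when the orbit sizes have greatest common divisor $1$, and have determined when those with a dihedral splitting field are stably or retract rational. Those theorems do not give rationality, and we do not use them.

Several of our ingredients are classical. Relation \eqref{q1} reflects the planarity of the Cayley graph of $D_n$, which goes back to Maschke \cite{Ma}. The use of units modulo constants in Theorem \ref{t4.3} is the method of Swan \cite{Sw} and Saltman \cite{Sa}. Proposition \ref{p4.2} is an elementary substitute for the coflabbiness of $R^{ab}$ used in \cite{HKY}, and Step 3 of Theorem \ref{t4.1} is taken from the proof of \cite[Theorem 5.4]{HKY}. What we add is the direct deduction of both theorems from \eqref{q1}.

Section 2 contains the definitions and the No-Name Lemma. Relation \eqref{q1} is established in Section 3, and the two theorems are proved in Section 4.

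\bigskip\noindent
Notation. From now on $G=D_n$, and $M=R^{ab}$ is written multiplicatively. The index $i$ runs over $\Z/n\Z$ and the index $j$ over $\{0,1\}$. The unit group of a ring $A$ is $A^\times$.

\section{Preliminaries}

\begin{defn}\label{d2.1}
If $G$ acts on a field $k'$, then it acts on the group algebra $k'[M]$, through both $k'$ and $M$, and on the quotient field $k'(M)$. We take either $k'=K$ with the Galois action or $k'=k$ with the trivial action. The field $k(G)$ of Noether's problem is $k(X_g:g\in G)^G$, where the $X_g$ are indeterminates and $h(X_g)=X_{hg}$.
\end{defn}

\begin{defn}\label{d2.2}
A finitely generated extension of $k$ is \emph{$k$-rational} if it is purely transcendental, and \emph{stably $k$-rational} if it becomes so after adjoining finitely many indeterminates. For infinite $k$, it is \emph{retract $k$-rational} if it is the quotient field of a finitely generated $k$-domain $A$ admitting $k$-algebra maps
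\[
A\xrightarrow{\ \varphi\ }B=k[X_1,\ldots,X_r][1/f]\xrightarrow{\ \psi\ }A,
\qquad \psi\varphi=1_A,
\]
where $f$ is a non-zero polynomial.
\end{defn}

Over an infinite field, stable rationality implies retract rationality \cite[Section 3]{Sa}. The next lemma is the well-known No-Name Lemma (see \cite[Theorem 2.1]{CHK}). We include its short proof, which goes back to Speiser.

\begin{lemma}\label{l2.3}
Let $G$ act on a rational function field $E(w_1,\ldots,w_r)$. Assume that $G$ preserves $E$, acts faithfully on it, and preserves $W=E+Ew_1+\cdots+Ew_r$. Then $E(w_1,\ldots,w_r)^G=E^G(t_1,\ldots,t_r)$ with $t_1,\ldots,t_r$ algebraically independent over $E$.
\end{lemma}

\begin{proof}
Let $\lambda$ be an $E$-linear form on $W$ which vanishes on $W^G$, and let $w\in W$. For all $c\in E$ we have $\sum_g g(c)\lambda(g(w))=\lambda(\sum_g g(cw))=0$. Distinct automorphisms of $E$ are linearly independent, so $\lambda(w)=0$. Hence $W^G$ spans $W$, and $W$ has a basis $1,t_1,\ldots,t_r$ of fixed vectors. Then $E(w_1,\ldots,w_r)=E(t_1,\ldots,t_r)$, and $G$ acts only on the coefficients.
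\end{proof}

\section{The relation module}

\begin{lemma}\label{l3.1}
For every $n\ge 2$, the group $M$ contains a set $S=\{x_j,y_i,z_i\}$ of $2n+2$ elements with the following properties.
\begin{enumerate}
\item[{\rm (1)}] $G$ permutes $S$ by
\begin{align*}
\sigma&: x_j\mapsto x_j,\quad y_i\mapsto y_{i+1},\quad z_i\mapsto z_{i+1},\\
\tau&: x_0\leftrightarrow x_1,\quad y_i\mapsto y_{-i},\quad z_i\mapsto z_{-i-1}.
\end{align*}
\item[{\rm (2)}] Relation \eqref{q1} holds, and $S\setminus\{x_1\}$ is a basis of $M$.
\item[{\rm (3)}] Every element of $G$ fixes some member of $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $R$ is the normal closure of
\[
a=s_1^n,\qquad b=s_2^2,\qquad c=(s_1s_2)^{-2}.
\]
Let $x_0,y_0,z_0$ be their images in $M$. Since $a,b,c$ commute with $s_1,s_2,s_1s_2$ respectively, $x_0,y_0,z_0$ are fixed by $\sigma,\tau,\sigma\tau$ respectively. Put $x_1=\tau(x_0)$, $y_i=\sigma^i(y_0)$ and $z_i=\sigma^i(z_0)$. Then (1) follows from $\tau\sigma=\sigma^{-1}\tau$, and $S$ generates $M$.

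In $F$ we have $s_2s_1^{-1}s_2^{-1}=bc\,s_1$. The $n$-th power of this identity is
\[
s_2a^{-1}s_2^{-1}=(bc)\,(s_1\,bc\,s_1^{-1})\cdots(s_1^{n-1}\,bc\,s_1^{1-n})\,a .
\]
In $M$ it reads $x_1^{-1}=x_0\prod_i y_iz_i$, which is \eqref{q1}. Thus the $2n+1$ elements $x_0,y_i,z_i$ generate $M$. By Schreier's formula, $R$ is free of rank $|G|+1=2n+1$, so these elements form a basis of $M$. This proves (2).

Finally, $\sigma^i$ fixes $x_0$, $\sigma^{2i}\tau$ fixes $y_i$, and $\sigma^{2i+1}\tau$ fixes $z_i$. This proves (3).
\end{proof}

\begin{remark}
Draw the Cayley graph of $G$ on the sphere as a prism whose vertical edges are doubled. The members of $S$ are the boundaries of its faces: two $n$-gons, $n$ digons and $n$ squares. Relation \eqref{q1} says that the sphere has no boundary.
\end{remark}

\section{Rationality problems}

We begin with the odd case.

\begin{theorem}\label{t4.1}
Let $n=2m+1\ge 3$. Then $K(M)^G$ is $k$-rational for every Galois extension $K/k$ with group $G$, and $k(M)^G\simeq k(G)(t)$ for every field $k$.
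\end{theorem}

\begin{proof}
Step 1. Let $k'$ be $K$ or $k$. In $k'(M)$ define
\[
s=z_0+\cdots+z_{n-1},\qquad u_j=s^m x_j,\qquad v_i=z_i/s .
\]
The element $s$ is non-zero and is fixed by $G$. Hence $G$ permutes the $u_j$ and the $v_i$, and $\sum_i v_i=1$. By \eqref{q1},
\[
u_0u_1\prod_i y_iv_i=s^{2m-n}=s^{-1}.
\]
So $s$, and with it every $x_j$ and $z_i$, is a monomial in the $u_j,y_i,v_i$. Therefore
\begin{equation}\label{q2}
k'(M)=k'(y_0,\ldots,y_{n-1},\,u_0,u_1,\,v_1,\ldots,v_{n-1}).
\end{equation}
These $2n+1$ generators are algebraically independent, since $M$ has rank $2n+1$. Each element of $G$ sends each of them to another one or to $v_0=1-v_1-\cdots-v_{n-1}$.

\medskip
Step 2. For $k'=K$, apply Lemma \ref{l2.3} to \eqref{q2} with $E=K$. It shows that $K(M)^G$ is $k$-rational.

For $k'=k$, apply it with $E=k(y_0,\ldots,y_{n-1})$, on which $G$ acts faithfully because $n\ge3$. It gives $k(M)^G=E^G(t_1,\ldots,t_{n+1})$.

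\medskip
Step 3. In $k(X_g:g\in G)$ put $Y_i=X_{\sigma^i}+X_{\sigma^i\tau}$. The $Y_i$ are algebraically independent and are permuted in the same way as the $y_i$, so we may identify $k(Y_0,\ldots,Y_{n-1})$ with $E$. Then $k(X_g:g\in G)$ is the rational function field over $E$ in the $n$ variables $X_{\sigma^i}$, and
\[
\sigma(X_{\sigma^i})=X_{\sigma^{i+1}},\qquad \tau(X_{\sigma^i})=Y_{-i}-X_{\sigma^{-i}} .
\]
By Lemma \ref{l2.3}, $k(G)\simeq E^G(t_1,\ldots,t_n)$. Comparing with Step 2, we get $k(M)^G\simeq k(G)(t)$.
\end{proof}

For the even case, we first extend the parity of the degree in $x_0,x_1$ from monomials to all non-zero rational functions.

\begin{prop}\label{p4.2}
Let $K/k$ be a Galois extension with group $G$. There is a $G$-invariant homomorphism $\chi:K(M)^\times\to\Z/2\Z$ such that
\[
\chi(K^\times)=0,\qquad \chi(x_j)=1,\qquad \chi(y_i)=\chi(z_i)=0 .
\]
\end{prop}

\begin{proof}
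The Laurent polynomial ring $K[M]$ is a unique factorization domain with unit group $U=K^\times\times M$. By Lemma \ref{l3.1}(2), a homomorphism on $U$ which kills $K^\times$ is specified by any assignment of values to the members of $S$ with sum zero. Thus the stated values define a $G$-invariant homomorphism $\chi:U\to\Z/2\Z$.

\medskip
Step 1. We claim that $\chi(u)=0$ if $u\in U$ has the form $g(p)/p$ with $g\in G$ and $p\in K(M)^\times$.

By Lemma \ref{l3.1}(3), $g$ fixes some $e\in S$. Assign the integer $1$ to $x_0,x_1$ and $0$ to the other members of $S$, and then subtract $2$ from the value at $e$. The sum is now zero, so we obtain a $g$-invariant homomorphism $d_g:U\to\Z$ which reduces to $\chi$ modulo $2$. If $g$ has order $l$, then $u\,g(u)\cdots g^{l-1}(u)=1$. Hence $l\,d_g(u)=0$, so $d_g(u)=0$ and $\chi(u)=0$.

\medskip
Step 2. Choose one prime element $p$ of $K[M]$ for each $G$-orbit of non-zero principal prime ideals. Every $q\in K(M)^\times$ is a unit $u\in U$ times a product of factors $g(p)^{\pm1}$, with $g\in G$ and $p$ among the chosen primes. Put $\chi(q)=\chi(u)$.

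By unique factorization, the units in two such expressions for $q$ differ by a product of units of the form $g(p)/h(p)$ with $g,h\in G$. For such a unit, invariance and Step 1 give
\[
\chi\big(g(p)/h(p)\big)=\chi\big((h^{-1}g)(p)/p\big)=0 .
\]
Thus $\chi$ is well defined. Expressions of the above form are preserved by multiplication and by $G$, so $\chi$ is a $G$-invariant homomorphism.
\end{proof}

\begin{theorem}\label{t4.3}
Let $n\ge2$ be even, and let $K/k$ be a Galois extension with group $G$. Then $K(M)^G$ is not retract $k$-rational.
\end{theorem}

\begin{proof}
Suppose that $A,B,\varphi,\psi$ are as in Definition \ref{d2.2} for the field $K(M)^G$.

\medskip
Step 1. By Galois theory, $K(M)=K\otimes_k K(M)^G$. Hence there is a non-zero $a\in A$ with $S\subset K\otimes_k A[1/a]$. Replace $A$ by $A[1/a]$ and $B$ by $B[1/\varphi(a)]$. The new $B$ has the same form as the old one, and $\varphi,\psi$ extend because $\psi(\varphi(a))=a$. Tensoring with $K$, we obtain $G$-equivariant $K$-algebra maps
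\[
A_K\xrightarrow{\ \varphi\ }B_K=K[X_1,\ldots,X_r][1/f]\xrightarrow{\ \psi\ }A_K,
\qquad \psi\varphi=1,
\]
where $S\subset A_K\subset K(M)$ and $G$ fixes $X_1,\ldots,X_r,f$. By \eqref{q1} the members of $S$ are units of $A_K$, so $M\subset A_K^\times$.

\medskip
Step 2. The group $B_K^\times/K^\times$ is free abelian on the classes of the irreducible factors $p$ of $f$ over $K$, and $G$ permutes these classes. With $\chi$ as in Proposition \ref{p4.2}, define a homomorphism $\delta:B_K^\times\to\Z$ by $\delta(K^\times)=0$ and
\[
\delta(p)\in\{0,1\},\qquad \delta(p)\equiv\chi(\psi(p))\pmod 2 .
\]
Since $\chi\psi$ is $G$-invariant and kills $K^\times$, the map $\delta$ is well defined and $G$-invariant. Thus $d=\delta\varphi:M\to\Z$ is a $G$-invariant homomorphism, and modulo $2$ it equals $\chi\psi\varphi=\chi$. In particular, $d(x_0)$ is odd, while $d(y_0)$ and $d(z_0)$ are even. As $n$ is even, applying $d$ to \eqref{q1} gives
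\[
0=2\,d(x_0)+n\big(d(y_0)+d(z_0)\big)\equiv 2\pmod 4,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t1.2} and \ref{t1.3}]
Theorem \ref{t4.1} gives Theorem \ref{t1.2}(1) and the isomorphism in Theorem \ref{t1.3}. The example in Theorem \ref{t1.3} is a known case of Noether's problem: $k(D_n)$ is $k$-rational if $\zeta_n+\zeta_n^{-1}\in k$ \cite[Proposition 2.6]{CHK}. Theorem \ref{t1.2}(2) follows from Theorem \ref{t4.3}, because $k$ is infinite and so stable rationality would imply retract rationality.
\end{proof}

\end{document}
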